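\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Pro}{\mathcal P}
\newcommand{\Lin}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tdt}{\tfrac{d}{dt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nabar}{\bar\nabla}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Mean curvature flow above an obstacle]{Mean curvature flow of
complete graphs above an obstacle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
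\subjclass[2020]{53E10}

\begin{abstract}
We give a short proof of the theorem of M.~Rupflin and O.~Schn\"urer
that a complete graph above an obstacle can be evolved by mean curvature
for all times, with local $C^{1,1}$-bounds. We approximate by flows with
a convex, singular repulsion. For these, a single comparison function
bounds both the speed and the principal curvatures from above, and the
remaining second order bounds follow from the equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a hypersurface $\partial\Omega_0\subset\R^{n+1}$ encloses an
open set $\Pro$ and is to move by mean curvature without ever entering
$\Pro$. M.~Rupflin and O.~Schn\"urer \cite{RS}, following M.~S\'aez and
O.~Schn\"urer \cite{SS}, replace $\Omega_0$ and $\Pro$ by complete graphs
over these sets. Their main theorem states that the resulting obstacle
problem in $\R^{n+2}$ has a solution for all times which is locally of
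class $C^{1,1}$ in space. The domains of the evolving graphs then serve as
a weak solution of the original problem. The purpose of this paper is to
give a simpler proof of that theorem.

Flows with obstacles were constructed by time discretisation by
L.~Almeida, A.~Chambolle and M.~Novaga \cite{ACN} and by E.~Spadaro
\cite{Sp}. For level set solutions see G.~Mercier \cite{Me} and T.~Laux
and K.~Takasao \cite{LT}. The works closest to ours are \cite{RS} and the
paper \cite{MN} of G.~Mercier and M.~Novaga. The long-time result of
\cite{MN} concerns entire graphs with globally $C^{1,1}$ data, and that
paper draws on the regularity theory of parabolic obstacle problems
\cite{PS} for its $C^{1,1}$-bounds. In \cite{RS} these bounds are proved
directly for a penalised flow. This requires an estimate on how far the
flow enters the obstacle, followed by three successive modifications of
the squared norm $|A|^2$ of the second fundamental form, because the
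evolution equation of $|A|^2$ contains large terms without a sign.

Our proof rests on two observations about flows with normal speed
$\alpha-H$, where $\alpha\ge0$ is the penalty.
\begin{enumerate}
\item It is enough to bound the speed and the principal curvatures
  \emph{from above}. For a convex penalty they are subsolutions of one
  linear equation, up to a term controlled by the obstacle.
\item If the penalty blows up like the reciprocal of the height above the
  obstacle, then its derivative controls $\alpha^2$. So $\alpha$ can be
  treated like one more principal curvature and needs no estimate of its
  own.
\end{enumerate}
The second order estimate thus becomes one application of the maximum
principle. We need no penetration estimate, no distance function, no
boundary estimates and no regularity theory for obstacle problems. Apart
from the maximum principle and the standard identities in
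Section~\ref{sec:not}, we quote only short-time existence, interior
Schauder estimates and the stability of viscosity supersolutions.

Several ingredients have a history. Combining a convex penalty with
one-sided bounds on second derivatives is classical for stationary
problems, see H.~Brezis and D.~Kinderlehrer \cite{BK} and C.~Gerhardt
\cite{Ge}. Singular penalties are the barriers of interior point methods
\cite{FM}. Penalties depending on the vertical distance to the obstacle
appear in \cite{Me,LT}, the maximum principle for the penalised speed in
\cite{MN,LT}, and bounds on the principal curvatures of a penalised
Gau\ss{} curvature flow in \cite{LL}. Comparing curvatures with
$\la\nu,e_{n+2}\ra-\kappa$ is a device of L.~Caffarelli, L.~Nirenberg and
J.~Spruck \cite{CNS}, and K.~Ecker and G.~Huisken \cite{EH} use a variant
of it for mean curvature flow. Truncation of the data, localisation by the
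height and the scheme for passing to the limit are taken from
\cite{SS,RS}. That the penalty helps in the gradient estimate was observed
in \cite{RS,MN}.

\section{Definition of a solution}

We recall the setting of \cite{RS}. Numbered references to that paper are
to its arXiv version.

\begin{definition}[Initial data]\label{def:data}
Let $\Pro\subset\Omega_0\subset\R^{n+1}$ be open and non-empty. Let
$\psi\in C^{1,1}_{\rm loc}(\Pro)$ and
$u_0\in C^{0,1}_{\rm loc}(\Omega_0)$ be proper and bounded above, with
$u_0\ge\psi$ in $\Pro$. The obstacle is
$\Ob=\{(x,x^{n+2})\in\Pro\times\R\colon x^{n+2}<\psi(x)\}$ and the initial
hypersurface is $M_0=\graph u_0$.
\end{definition}

We extend $\psi$ and $u_0$ by $-\infty$. They then become continuous maps
$\R^{n+1}\to[-\infty,\infty)$ for which the sets $\{\psi\ge\ell\}$ and
$\{u_0\ge\ell\}$, $\ell\in\R$, are compact. For a function $u$ we write
\[
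v=\sqrt{1+|Du|^2},\qquad g^{ij}=\delta^{ij}-\frac{u_iu_j}{v^2},
\qquad\text{so that}\quad g^{ij}u_{ij}=v\dv\frac{Du}{v}.
\]

\begin{definition}[Singularity resolving solution]\label{def:sol}
A pair $(\Omega,u)$ is a singularity resolving solution of mean curvature
flow respecting $\Ob$ if it has the following properties.
\begin{enumerate}[(i)]
\item The set $\Omega\subset\R^{n+1}\times[0,\infty)$ is relatively open.
  Its time slices $\Omega_t$ contain $\Pro$, and the slice at $t=0$ is the
  given set $\Omega_0$.
\item The function $u\colon\Omega\to\R$ is continuous, $u(\cdot,0)=u_0$,
  and
  \begin{equation}\label{eq:obst}
  \min\left\{\dot u-g^{ij}u_{ij},\,u-\psi\right\}=0
  \end{equation}
  holds in the viscosity sense for $t>0$.
\item (Maximality) The function $u$ is bounded above, and its restriction
  to $\Omega\cap\{t\le T\}$ is proper for each $T>0$.
\end{enumerate}
The contact set is $\Gamma=\{(x,t)\in\Omega\colon u(x,t)=\psi(x)\}$.
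\end{definition}

\section{Main results and outline of the proof}\label{sec:main}

Let $A$ be the second fundamental form of $M_t=\graph u(\cdot,t)$, and let
$M_t^\ell=M_t\cap\{x^{n+2}>\ell\}$. The class $C^{1,1;0,1}$ consists of
the functions that are $C^{1,1}$ in space and Lipschitz in time.

\begin{theorem}[{Rupflin--Schn\"urer \cite[Theorem 3.1]{RS}}]\label{thm1}
For all data as in Definition~\ref{def:data} there is a singularity
resolving solution $(\Omega,u)$, defined for all times, with
$u\in C^{1,1;0,1}_{\rm loc}(\Omega\cap\{t>0\})\cap C^0(\Omega)$. For every
$\ell\in\R$ and all $t>0$,
\begin{equation}\label{eq:main}
\|v\|_{L^\infty(M_t^\ell)}
+\min\{\sqrt t,1\}\,\|A\|_{L^\infty(M_t^\ell)}\le C(u_0,\Ob,\ell).
\end{equation}
If $M_0$ is of class $C^{1,1}_{\rm loc}$, then
$\|A\|_{L^\infty(M_t^\ell)}\le C(u_0,\Ob,\ell)$ for all $t\ge0$. The
function $u$ is smooth in $(\Omega\setminus\Gamma)\cap\{t>0\}$.
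\end{theorem}

\begin{remark}\label{rem:main}
(i) In \cite{RS} the weight in \eqref{eq:main} is printed as $\sqrt t$. On
bounded time intervals the two versions are equivalent, and
\eqref{eq:main} is what \cite[Proposition 8.3]{RS} provides. With the
weight $\sqrt t$ the estimate cannot hold uniformly as $t\to\infty$.

Indeed, let $\Pro=\Omega_0=B_1(0)$ and $u_0=\psi=\log(1-|x|^2)$, and let
$(\Omega,u)$ be any solution. If $p\ge\psi$ is affine and $\delta>0$, then
$b=p+\delta(|x|^2+(2n+3)t)$ is a strict supersolution of mean curvature
flow and is bounded below. By maximality, a positive supremum of $u-b$
over $\Omega\cap\{t\le T\}$ would be attained, at a point with $t>0$ and
$u>\psi$. This contradicts \eqref{eq:obst}. Hence $u\le p$. As $\psi$ is
concave, $u(\cdot,t)=\psi$ in $B_1(0)$ for all $t$, and $A$ does not
decay.

(ii) Our proof uses only a lower bound on $D^2\psi$. So the theorem also
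holds if $\psi$ is merely locally semiconvex instead of
$C^{1,1}_{\rm loc}$.
\end{remark}

The same argument gives the companion result \cite[Theorem 3.3]{RS} on
entire graphs, again with the weight $\min\{\sqrt t,1\}$.

\begin{theorem}\label{thm2}
Let $\psi$ be as in Definition~\ref{def:data}, and let $u_0\ge\psi$ be
Lipschitz on $\R^{n+1}$ and constant outside a compact set. Then
\eqref{eq:obst} has a uniformly continuous viscosity solution on
$\R^{n+1}\times[0,\infty)$ with initial value $u_0$ and
$|u|+v+\min\{\sqrt t,1\}|A|\le C(u_0,\psi)$.
\end{theorem}

We now describe the approximation. Fix a smooth, convex, non-increasing
function $\chi\colon[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on
$[1,\infty)$. For $\eps\in(0,1]$ let
\[
\beta(s)=\frac{\chi(s/\eps)}{s},\qquad s>0.
\]
As a product of non-negative, non-increasing convex functions, $\beta$ is
convex. Moreover $-\beta'(s)\ge\beta(s)/s$, and
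$1/s\ge\max\{1,\beta(s)\}$ on the support of $\beta$. Thus
\begin{equation}\label{eq:beta}
\beta''\ge0,\qquad -\beta'\ge\max\{\beta,\beta^2\}.
\end{equation}

In Sections \ref{sec:not}--\ref{sec:exist}, $\psi$ and $u_0$ denote
\emph{smooth} functions on a flat torus $\T$ of dimension $n+1$ with
$u_0\ge\psi+\eps$, and $u>\psi$ is a smooth solution of
\begin{equation}\label{eq:pen}
\dot u=g^{ij}u_{ij}+v\,\beta(u-\psi)\quad\text{in }\T\times[0,T),
\qquad u(\cdot,0)=u_0.
\end{equation}
We estimate $u$, its gradient and its curvature in
Sections \ref{sec:C0}--\ref{sec:C2}, independently of $\eps$, $\T$ and
$T$. These estimates give long-time existence in Section~\ref{sec:exist}
and allow us to pass to the limit in Section~\ref{sec:proofs}.

\section{Notation and geometric identities}\label{sec:not}

Let $\nu$ be the upward unit normal of $M_t\subset\T\times\R$. We write
$\nabla$ and $\Delta$ for the connection and the Laplacian of the induced
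metric $g$, and $\nabar$ for the ambient derivative. For a parametrisation
$F$, the sign of $A$ is fixed by $\nabla_i\nabla_jF=-A_{ij}\nu$, so that
$A_{ij}=-u_{ij}/v$ in graph coordinates. We regard $A=(A^i_j)$ as an
endomorphism, with eigenvalues $\lambda_1,\dots,\lambda_{n+1}$ and trace
$H$. Set
\[
U=x^{n+2}|_{M_t},\qquad w=\la\nu,e_{n+2}\ra=\frac1v,
\qquad\text{so that}\quad|\nabla U|\le1,\quad|\nabla w|\le|A|.
\]
Above the graph of $\psi$ we define the ambient functions
\[
d=x^{n+2}-\psi(x),\qquad\alpha=\beta(d),\qquad q=-\beta'(d).
\]
By \eqref{eq:beta}, $0\le\alpha\le q$ and $\alpha^2\le q$. Both $\alpha$
and $q$ vanish on $M_0$.

Equation \eqref{eq:pen} says that $M_t$ has normal speed
\[
S=\frac{\dot u}{v}=\alpha-H.
\]
We choose $F$ with $\tdt F=S\nu$. The following identities hold for any
normal speed $S$ in a flat ambient space, see for example \cite{HP}:
\begin{align}
\tdt\nu&=-\nabla S,&
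\tdt A^i_j&=-\nabla^i\nabla_jS-SA^i_kA^k_j,\label{eq:var}\\
\Delta\nu&=\nabla H-|A|^2\nu,&
\Delta A^i_j&=\nabla^i\nabla_jH+HA^i_kA^k_j-|A|^2A^i_j.\label{eq:simons}
\end{align}

\section{Evolution equations}\label{sec:evol}

We express everything through the linearised operator of the flow,
\[
\Lin=\tdt-\Delta-V,\qquad V=|A|^2+\la\nabar\alpha,\nu\ra.
\]

\begin{lemma}\label{lem:evol}
Along \eqref{eq:pen} we have $(\tdt-\Delta)U=\alpha w$ and
\[
\Lin w=q,\qquad\Lin S=0,\qquad
\la(\Lin A)\xi,\xi\ra\le-q\,D^2\psi(\hat\xi,\hat\xi)
\]
for every tangent vector $\xi$, where $\hat\xi$ is the projection of $\xi$
to $\R^{n+1}$.
\end{lemma}

\begin{proof}
The equations for $U$ and $w$ are the last components of
$(\tdt-\Delta)F=\alpha\nu$ and of
\[
(\tdt-\Delta)\nu=|A|^2\nu-\nabla\alpha=V\nu-\nabar\alpha.
\]
Taking the trace in \eqref{eq:var} gives $\tdt H=-\Delta S-|A|^2S$. Since
$\tdt\alpha=\la\nabar\alpha,\nu\ra S$, we obtain $\Lin S=0$. Finally,
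\eqref{eq:var}, \eqref{eq:simons} and the chain rule give
\begin{align*}
(\tdt-\Delta)A^i_j&=|A|^2A^i_j-\alpha A^i_kA^k_j-\nabla^i\nabla_j\alpha,\\
\nabla_i\nabla_j\alpha
&=\nabar^2\alpha(\nabla_iF,\nabla_jF)-\la\nabar\alpha,\nu\ra A_{ij}.
\end{align*}
Therefore
\begin{align*}
\la(\Lin A)\xi,\xi\ra&=-\alpha|A\xi|^2-\nabar^2\alpha(\xi,\xi)\\
&=-\alpha|A\xi|^2-\beta''(d)\la\nabar d,\xi\ra^2
-q\,D^2\psi(\hat\xi,\hat\xi),
\end{align*}
and the first two terms are non-positive.
\end{proof}

\section{Estimates on the height}\label{sec:C0}

\begin{lemma}\label{lem:C0}
We have $\min u_0\le u\le\max u_0$. Moreover, regarding $u$ as a periodic
function on $\R^{n+1}$, if $u_0\le m$ in $B_r(x_0)$ and
$\max u_0\le m+r^2$, then
\[
u(x_0,t)\le m+2(n+1)t.
\]
\end{lemma}

\begin{proof}
We have $\dot u-g^{ij}u_{ij}\ge0$, with equality wherever $u\ge u_0$,
because $u_0\ge\psi+\eps$. The maximum principle gives the first claim.
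The function $b=m+|x-x_0|^2+2(n+1)t$ satisfies $\dot b-g^{ij}b_{ij}\ge0$
with the same coefficients $g^{ij}$. In $B_r(x_0)\times[0,T)$ we have
$b\ge u_0$, so $u-b$ is a subsolution wherever it is positive. As $u\le b$
on the parabolic boundary, $u\le b$ throughout.
\end{proof}

The estimates above a level $\ell\in\R$ will depend only on $n$ and on the
following constant.

\begin{assumption}[Bounds on the data above the level $\ell$]\label{ass}
The number $\Lambda\ge1$ is such that
\begin{enumerate}[(i)]
\item $u_0\le\ell+\Lambda$ everywhere, and $\sqrt{1+|Du_0|^2}\le\Lambda$
  in $\{u_0\ge\ell\}$;
\item $\sqrt{1+|D\psi|^2}\le\Lambda$ and $D^2\psi\ge-\Lambda I$ in
  $\{\psi\ge\ell-1\}$.
\end{enumerate}
\end{assumption}

At a point of $M_t$ with $U\ge\ell$, either $q=0$ or
$\psi>U-\eps\ge\ell-1$. Since $|\nabar\alpha|=q\sqrt{1+|D\psi|^2}$,
Lemmas \ref{lem:evol} and \ref{lem:C0} show that, for unit vectors $\xi$,
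\begin{equation}\label{eq:local}
U-\ell\le\Lambda,\qquad V\ge|A|^2-\Lambda q,\qquad
\la(\Lin A)\xi,\xi\ra\le\Lambda q\qquad\text{in }\{U\ge\ell\}.
\end{equation}

\section{$C^1$-estimates}\label{sec:C1}

\begin{proposition}\label{prop:C1}
Under Assumption~\ref{ass} we have $(U-\ell)\,v\le2\Lambda^2$.
\end{proposition}

\begin{proof}
The function $\zeta=2\Lambda^2w-(U-\ell)$ is positive at $t=0$ and
wherever $U\le\ell$. In $\{U>\ell\}$, Lemma~\ref{lem:evol},
\eqref{eq:local} and $\alpha\le q$ give
\[
\Lin\zeta=2\Lambda^2q-\alpha w+V(U-\ell)
\ge(2\Lambda^2-1-\Lambda^2)\,q\ge0.
\]
As $V$ is bounded on compact time intervals, the maximum principle yields
$\zeta\ge0$.
\end{proof}

\section{Controlling the speed and the second fundamental form}
\label{sec:C2}

We keep Assumption~\ref{ass} and consider
\[
Z=\max\{S,\lambda_1,\dots,\lambda_{n+1}\},\qquad E=\sqrt{|A|^2+q}.
\]
An upper bound on $Z$ controls both $A$ and $\alpha$.

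\begin{lemma}\label{lem:alg}
We have $\alpha\le(n+2)Z$, $|\lambda_i|\le(n+1)Z$ and
$Z\le\sqrt{n+2}\,E$.
\end{lemma}

\begin{proof}
The first two claims follow since all terms on the left of
\[
\alpha+\sum_{i=1}^{n+1}(Z-\lambda_i)=S+(n+1)Z\le(n+2)Z
\]
are non-negative. The third follows from
$Z\le\alpha+\sum_i|\lambda_i|$, the Cauchy--Schwarz inequality and
$\alpha^2\le q$.
\end{proof}

Let $\vartheta\in\{0,1\}$, $\kappa=(4\Lambda^2)^{-1}$ and
$K=8\sqrt{n+2}\,\kappa^{-2}$. In $\{U>\ell+1\}$, and for $t>0$ if
$\vartheta=1$, we shall compare $Z$ with
\[
G=K\rho\,(w-\kappa),\qquad\text{where}\quad
\rho=1+\frac1{U-\ell-1}+\frac{\vartheta}{\sqrt t}.
\]
The last term is omitted if $\vartheta=0$. By Proposition~\ref{prop:C1},
$\kappa\le w-\kappa\le1$ in this region. In particular $G\ge K\kappa\rho$.

\begin{lemma}\label{lem:barrier}
At every point where $Z\ge G$ we have $\Lin G>\Lambda q$.
\end{lemma}

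\begin{proof}
At such a point $\sqrt{n+2}\,E\ge Z\ge K\kappa\rho$, that is,
$\rho\le\kappa E/8$. By Lemma~\ref{lem:evol} and \eqref{eq:local},
\[
\Lin(w-\kappa)=q+\kappa V\ge\kappa|A|^2+(1-\kappa\Lambda)q\ge\kappa E^2.
\]
Writing $h=U-\ell-1$, we also have $|\nabla\rho|\le h^{-2}\le\rho^2$ and
\[
(\tdt-\Delta)\rho
=-\frac{\alpha w}{h^2}-\frac{2|\nabla U|^2}{h^3}-\frac{\vartheta}{2t^{3/2}}
\ge-\alpha\rho^2-2\rho^3.
\]
Since $\alpha\le E$, $|\nabla w|\le E$ and $1\le\rho\le\kappa E/8$, it
follows that
\begin{align*}
K^{-1}\Lin G&=\rho\,\Lin(w-\kappa)+(w-\kappa)(\tdt-\Delta)\rho
-2\la\nabla\rho,\nabla w\ra\\
&\ge\rho\left(\kappa E^2-3\rho E-2\rho^2\right)\ge\tfrac12\kappa E^2.
\end{align*}
This proves the claim, as $K\kappa/2>\Lambda$, $E^2\ge q$ and $E>0$.
\end{proof}

\begin{proposition}\label{prop:C2}
Under Assumption~\ref{ass}, the estimate
\[
|A|+\alpha\le c(n)\,\Lambda^4\left(1+\frac{\vartheta}{\sqrt t}\right)
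\qquad\text{in }\{U\ge\ell+2\}
\]
holds with $\vartheta=1$. If $|A|\le\Lambda$ on $M_0\cap\{U\ge\ell\}$, it
holds with $\vartheta=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alg} it suffices to show that $Z<G$. On compact time
intervals $Z$ is continuous and bounded, while $G\to\infty$ as
$U\searrow\ell+1$. If $\vartheta=1$, then also $G\to\infty$ as
$t\searrow0$. If $\vartheta=0$, then at $t=0$ we have $q=0$ and so
$Z\le\sqrt{n+2}\,\Lambda<K\kappa\le G$. Hence, if the claim fails, there
are a first time $t_0>0$ and a point $p_0$ with $U>\ell+1$ at which $Z=G$.

We choose a smooth function $z\le Z$ near $(p_0,t_0)$ such that
\begin{equation}\label{eq:support}
z=Z\quad\text{and}\quad\Lin z\le\Lambda q\qquad\text{at }(p_0,t_0).
\end{equation}
If $Z=S$ at this point, take $z=S$. Otherwise we argue as in Hamilton's
maximum principle for tensors \cite{Ha}. Take a unit eigenvector $\xi$ of
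$A$ with eigenvalue $Z$. Extend it by parallel transport along the
$g(t_0)$-geodesics from $p_0$, and independently of $t$, and set
$z=g(A\xi,\xi)/g(\xi,\xi)$. At $(p_0,t_0)$ we then have
$\Delta z=\la(\Delta A)\xi,\xi\ra$. Also
$\tdt z=\la(\tdt A)\xi,\xi\ra$ there, because the terms containing
$\tdt g$ cancel for an eigenvector. So \eqref{eq:support} follows from
\eqref{eq:local}.

Now $G-z\ge0$ for $t\le t_0$, with equality at $(p_0,t_0)$. Thus
$\Lin G\le\Lin z\le\Lambda q$ at this point, which contradicts
Lemma~\ref{lem:barrier}.
\end{proof}

Since $|D^2u|\le v^3|A|$ and $\dot u=v(\alpha-H)$,
Propositions \ref{prop:C1} and \ref{prop:C2} give
\begin{equation}\label{eq:est}
|Du|\le C,\qquad
|D^2u|+|\dot u|+\beta(u-\psi)\le C\left(1+\frac{\vartheta}{\sqrt t}\right)
\qquad\text{in }\{u\ge\ell+2\},
\end{equation}
with $C=C(n,\Lambda)$.

\section{Existence of approximate solutions}\label{sec:exist}

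We use two facts from classical parabolic theory, see \cite{LSU,Li}. First,
a smooth, strictly parabolic quasilinear equation on $\T$ with smooth
initial value has a unique smooth solution for a short time. Second, the
interior Schauder estimates hold. That is, let
$\dot u-a^{ij}u_{ij}=f$ be uniformly parabolic in a cylinder, with $u$
bounded and with $a^{ij}$ and $f$ bounded in the parabolic H\"older space
of non-integer order $\gamma>0$. Then $u$ is bounded in the space of order
$\gamma+2$ on smaller cylinders.

Bounds on $D^2u$ and $\dot u$ imply
$|Du(x,t)-Du(x,s)|\le C|t-s|^{1/2}$ in the interior, as one sees by
comparing $Du$ with difference quotients of step $|t-s|^{1/2}$. So the
Schauder estimates can be applied repeatedly to \eqref{eq:pen}, with the
following result.

\begin{remark}\label{rem:schauder}
For smooth solutions of \eqref{eq:pen} with fixed $\psi$ and $\eps$, bounds
on $u$, $Du$, $D^2u$, $\dot u$ and $(u-\psi)^{-1}$ in a cylinder imply
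bounds on all derivatives of $u$ in smaller cylinders. The same holds for
$\dot u=g^{ij}u_{ij}$, without the condition on $u-\psi$.
\end{remark}

\begin{proposition}\label{prop:exist}
For smooth $\psi$ and $u_0\ge\psi+\eps$ on $\T$, problem \eqref{eq:pen}
has a smooth solution $u>\psi$ on $\T\times[0,\infty)$.
\end{proposition}

\begin{proof}
Let $[0,T)$ be the maximal interval on which a smooth solution $u>\psi$
exists. Take $\ell=\min u_0-2$ and $\Lambda$ large. By
Lemma~\ref{lem:C0}, $u$ is bounded and \eqref{eq:est} holds on all of
$\T\times[0,T)$ with $\vartheta=0$. As $\beta(s)\to\infty$ for
$s\searrow0$, this also bounds $u-\psi$ away from zero. If $T$ were
finite, then by Remark~\ref{rem:schauder} the solution would extend
smoothly to $t=T$ with $u>\psi$, and hence beyond $T$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
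Let $u_0$ and $\psi$ be as in Definition~\ref{def:data}. For functions
with values in $[-\infty,\infty)$ we write $f_k\to f$ if
$\max\{f_k,\ell\}\to\max\{f,\ell\}$ locally uniformly for every
$\ell\in\R$.

\smallskip\noindent(i) \emph{Approximation.}
Let $\eta_k\ge0$ be a mollifier supported in $B_{1/k}(0)$ and set
\[
u_{0,k}=\max\{u_0,-k\}*\eta_k,\qquad
\psi_k=\max\{\psi,-k\}*\eta_k-\tfrac1k.
\]
These functions are smooth, satisfy $u_{0,k}\ge\psi_k+\frac1k$, and are
constant outside a ball $B_{R_k}(0)$ with $R_k\ge k$. We restrict them to
the cube $[-2R_k,2R_k]^{n+1}$ and extend them periodically. Then
$u_{0,k}\to u_0$ and $\psi_k\to\psi$. Let $u_k>\psi_k$ be the solution
given by Proposition~\ref{prop:exist} for these data and $\eps=1/k$.

Fix $\ell$ and let $k$ be large. Every point of the cube with
$u_{0,k}\ge\ell$ lies within distance $1/k$ of the compact set
$\{u_0\ge\ell\}$. The $3/k$-neighbourhood of this set is contained in
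$\{u_0>\ell-1\}\Subset\Omega_0$, where the truncation has no effect. So
$|Du_{0,k}|\le\|Du_0\|_{L^\infty(\{u_0>\ell-1\})}$ in
$\{u_{0,k}\ge\ell\}$, and likewise for second derivatives if
$u_0\in C^{1,1}_{\rm loc}$. In the same way, the bound on $|D\psi|$ and
the lower bound on $D^2\psi$ in $\{\psi>\ell-2\}\Subset\Pro$ pass to
$\psi_k$ in $\{\psi_k\ge\ell-1\}$. Thus Assumption~\ref{ass} holds with
$\Lambda$ independent of $k$. After renaming $\ell$, \eqref{eq:est} shows
that for every $\ell$ and all $k\ge k_0(\ell)$
\begin{equation}\label{eq:estk}
|Du_k|\le C,\qquad
|D^2u_k|+|\dot u_k|\le C\left(1+\frac{\vartheta}{\sqrt t}\right)
\qquad\text{in }\{u_k\ge\ell\}.
\end{equation}
Here $C=C(u_0,\Ob,\ell)$ and $\vartheta=1$. If $M_0$, and hence $u_0$, is
of class $C^{1,1}_{\rm loc}$, we may take $\vartheta=0$.

\smallskip\noindent(ii) \emph{Convergence.}
As $t^{-1/2}$ is integrable at $0$, the functions $\max\{u_k,\ell\}$,
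$k\ge k_0(\ell)$, have the common modulus of continuity
$C(|x-y|+|t-s|+|t-s|^{1/2})$ on $\R^{n+1}\times[0,\infty)$. They are
uniformly bounded by Lemma~\ref{lem:C0}. The Arzel\`a--Ascoli theorem and
a diagonal argument over $\ell=-1,-2,\dots$ give a subsequence with
$u_k\to u$, where
$u\colon\R^{n+1}\times[0,\infty)\to[-\infty,\infty)$ is continuous. We
have $u(\cdot,0)=u_0$ and $\psi\le u\le\sup u_0$. Hence
$\Omega=\{u>-\infty\}$ satisfies Definition~\ref{def:sol}\,(i).

Each compact subset of $\{u>\ell\}$ lies in $\{u_k>\ell\}$ for large $k$.
So the Lipschitz bounds on $u_k$ and $Du_k(\cdot,t)$ expressed by
\eqref{eq:estk} pass to $u$ in $\{u>\ell\}$. This proves the asserted
$C^{1,1;0,1}_{\rm loc}$-regularity and, as $|A|\le|D^2u|$, all estimates
of the theorem.

\smallskip\noindent(iii) \emph{The equation.}
Since $\beta\ge0$, each $u_k$ is a supersolution of
$\dot u=g^{ij}u_{ij}$. Locally uniform limits of supersolutions are
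viscosity supersolutions \cite[Section 6]{CIL}. Together with $u\ge\psi$,
this shows that $u$ is a supersolution of \eqref{eq:obst}. On $\Gamma$ the
subsolution condition holds trivially.

Consider a point of $\Omega\setminus\Gamma$ with $t>0$. In a fixed
neighbourhood of it we have $u_k>\psi_k+\frac1k$ for large $k$, so the
penalty vanishes there. By \eqref{eq:estk} and
Remark~\ref{rem:schauder}, all derivatives of the $u_k$ are uniformly
bounded in a smaller neighbourhood. So $u$ is smooth there and solves
$\dot u=g^{ij}u_{ij}$. This proves \eqref{eq:obst} and the smoothness away
from the contact set.

\smallskip\noindent(iv) \emph{Maximality.}
Given $\ell$ and $T$, let $m=\ell-1-2(n+1)T$ and choose $r>0$ with
$m+r^2\ge\sup u_0$. If $x_0$ has distance more than $r+1$ from the compact
set $\{u_0\ge m\}$, then $u_{0,k}\le m$ in $B_r(x_0)$ for large $k$.
Lemma~\ref{lem:C0} then gives $u(x_0,t)\le\ell-1$ for $t\le T$. So
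$\{u\ge\ell\}\cap\{t\le T\}$ is bounded. It is closed in
$\R^{n+1}\times[0,T]$ by continuity, and is therefore a compact subset of
$\Omega$. Hence $u$ is proper on $\Omega\cap\{t\le T\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Define $u_k$ as above. For large $k$ the truncation does not change $u_0$,
and Assumption~\ref{ass} holds for $\ell=\inf u_0-2$ with $\Lambda$
independent of $k$. By Lemma~\ref{lem:C0},
$\inf u_0\le u_k\le\sup u_0$, so the bounds \eqref{eq:estk} hold
everywhere. Steps (ii) and (iii) now yield the claim.
\end{proof}

\end{document}
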